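# Independence in products of Boolean algebras of polynomial growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that a product of $\kappa$ interval algebras has no independent set of size greater than $2^\kappa$. We replace interval algebras by arbitrary algebras in which $n$ generators produce $o(n^{d+1})$ atoms. The exact bound, in ZFC, is $\max(2^\kappa,\kappa^{+d})$. For factors that are free products of $d$ interval algebras, the bound is $2^\kappa$ for every $d$. We also show that the optimality of Shelah's six-variable term is independent of ZFC, relative to a measurable cardinal.

## 1. Introduction

Throughout, $\kappa$ is an infinite cardinal and the factors of a product are nontrivial. $\operatorname{Ind}(B)$ is the supremum of the sizes of independent subsets of $B$. A Boolean term $\tau$ *vanishes somewhere* on a sequence $(a_\alpha)_{\alpha<\lambda}$ if $\tau(a_{\alpha_0},\dots,a_{\alpha_{n-1}})=0$ for some $\alpha_0<\dots<\alpha_{n-1}$.

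### Previous results

A product of $\kappa$ algebras contains $\mathcal P(\kappa)$, so its independence is at least $2^\kappa$. Monk asked whether equality holds when the factors are interval algebras. The upper bound $2^{2^\kappa}$ was known, and partial results appear in [SS]. Shelah [Sh] proved equality by showing that
$$x_0\,x_1\,(-x_2)\,(-x_3)\,x_4\,(-x_5) \tag{1}$$
vanishes somewhere on every sequence of length $(2^\kappa)^+$ in such a product. For length $(2^\kappa)^{++}$ he obtained the shorter term $(x_0\triangle x_1)(x_2\triangle x_3)$.

Rosłanowski and Shelah [RS, §4.3] recast the result on interval algebras in a stronger form, using filters of tuples on which a term vanishes. I know of no earlier result giving the bounds below for wider classes of factors. Shelah announced in [Sh] that his results are essentially best possible, but I know of no published determination of the number of variables needed.

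### Algebras of polynomial growth

Write $\langle F\rangle$ for the subalgebra generated by $F$. For $\Gamma\subseteq B$, let $\pi_\Gamma(n)$ be the largest number of atoms of $\langle F\rangle$ for $F\subseteq\Gamma$ with $|F|\le n$. Call $\Gamma$ **$d$-thin** if
$$\liminf_{n\to\infty}\ \pi_\Gamma(n)/n^{d+1}=0 .$$
Let $\mathcal G_d$ be the class of Boolean algebras that are the union of an increasing $\omega$-sequence of $d$-thin sets.

This class is closed under subalgebras and quotients. It contains every algebra generated by a $d$-thin set $\Gamma$, because the set of elements depending on at most $m$ generators has growth function at most $\pi_\Gamma(mn)$. Here are some examples.

* $\mathcal G_1$ contains the interval algebras, since a chain has $\pi(n)\le n+1$. It also contains the initial chain algebras of pseudotrees [MP, §4].
* $\mathcal G_1$ contains the subalgebra of $\mathcal P(2^{<\omega})$ generated by singletons and branches. This algebra is ccc and has a quotient that is not, so it is not retractive. Hence it embeds in no interval algebra [Ru].
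* $\mathcal G_d$ contains every algebra generated by a set with no $d+1$ independent elements, by the Sauer–Shelah lemma. More generally, it contains every algebra whose Stone space has free dimension at most $d$ in the sense of Martínez-Cervantes and Plebanek [MP].
* $\mathcal G_d$ contains the algebra of semialgebraic subsets of $R^d$ for every real closed field $R$, by the bound on sign conditions in [PR].

### New results

Define terms by
$$\tau_0=1,\qquad \tau_{k+1}(x,\bar y,x',\bar y')=x\cdot\tau_k(\bar y)\cdot(-x')\cdot\tau_k(\bar y'),$$
with all variables distinct. Each $\tau_k$ is a product of literals in distinct variables, so it vanishes nowhere on an independent sequence. The term $\tau_2$ is (1).

Call an infinite regular cardinal $\lambda$ **$\kappa$-inaccessible** if $\mu^\kappa<\lambda$ for all $\mu<\lambda$.

**Theorem A.** *Let $1\le d<\omega$ and $B_\zeta\in\mathcal G_d$ for $\zeta<\kappa$. If $\lambda>\kappa^{+d}$ is $\kappa$-inaccessible, then $\tau_{d+1}$ vanishes somewhere on every $\lambda$-sequence in $\prod_{\zeta<\kappa}B_\zeta$. Consequently*
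$$\operatorname{Ind}\Big(\prod_{\zeta<\kappa}B_\zeta\Big)\le\max(2^\kappa,\kappa^{+d}).$$
*For all $\kappa$ and $d$ this bound is attained, by factors with generating sets of growth $O(n^d)$.*

The case $d=1$ gives Shelah's theorem, with the same term, assuming only subquadratic growth. In general, Shelah's bound holds for $\mathcal G_d$ if and only if $2^\kappa\ge\kappa^{+d}$. For instance, it fails for countable products from $\mathcal G_2$ exactly when CH holds.

For free products, the cardinal $\kappa^{+d}$ can be dropped.

**Theorem B.** *Let $1\le d<\omega$, and let each $B_\zeta$, $\zeta<\kappa$, be generated by $d$ subalgebras belonging to $\mathcal G_1$. If $\lambda$ is $\kappa$-inaccessible, then $\tau_{d+1}$ vanishes somewhere on every $\lambda$-sequence in $\prod_{\zeta<\kappa}B_\zeta$. Consequently $\operatorname{Ind}(\prod_{\zeta<\kappa}B_\zeta)=2^\kappa$. In particular, this holds if each $B_\zeta$ is a free product of $d$ interval algebras.*

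Finally, let $m$ be the least number of variables in a nontrivial term that vanishes somewhere on every $(2^{\aleph_0})^+$-sequence in every countable product of interval algebras. Shelah's theorem gives $m\le 6$. Also $m\ge4$, since any three of the elements $(\{\alpha\},\lambda\setminus\{\alpha\})$ are independent in the square of the interval algebra of $\lambda$.

**Theorem C.**

1. *Assume CH and $\square_{\omega_1}$. Then some countable product of interval algebras contains $\aleph_2$ elements, any five of which are independent. Thus $m=6$.*
2. *After the Lévy collapse of a measurable cardinal to $\omega_2$, the term $(x_0\triangle x_1)(x_2\triangle x_3)$ vanishes somewhere on every $(2^{\aleph_0})^+$-sequence in every countable product of members of $\mathcal G_1$. Thus $m=4$.*

The use of pressing down comes from [Sh]. The ideal in Section 2 is familiar from Koppelberg's theory of minimal extensions [Ko]. Counting atoms as a measure of dimension appears in [MP], and a connection between VC-dimension and the cardinals $\aleph_n$ appears in [BBKS]. The colouring in Section 4 follows Kuratowski's induction [Ku].

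## 2. Lowering the degree

For a subalgebra $A$ of $B$ and $b\in B$, put
$$J(A,b)=\{u\in A: u\cdot b\in A\}.$$
This is an ideal of $A$, possibly improper.

Say that $b$ *splits* $u$ if $ub\ne0$ and $u(-b)\ne0$. A set $\Gamma$ **reflects** $b$ if, for every finite $F\subseteq\Gamma$, some $b'\in\Gamma$ splits the same atoms of $\langle F\rangle$ as $b$ does.

**Lemma 1.**

(a) *A $0$-thin set generates a finite algebra.*

(b) *Suppose that $k\ge1$ and that $\Gamma$ is $k$-thin and reflects $b$. Let $J=J(\langle\Gamma\rangle,b)$. Then the image $\Gamma/J$ of $\Gamma$ in $\langle\Gamma\rangle/J$ is $(k-1)$-thin.*

*Proof.* (a) If $\langle\Gamma\rangle$ is infinite, we can repeatedly choose a generator outside the algebra generated by the previous ones. So $\pi_\Gamma(n)\ge n+1$.

(b) Let $r=\pi_{\Gamma/J}(n)$. Choose $F\subseteq\Gamma$ with $|F|\le n$ such that $\langle F\rangle$ has $r$ atoms outside $J$. For every finite $F'$ with $F\subseteq F'\subseteq\Gamma$, the algebra $\langle F'\rangle$ has at least $r$ atoms outside $J$. The element $b$ splits each such atom $u$, since otherwise $ub\in\{0,u\}$ and $u\in J$.

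By reflection, we can therefore add one member of $\Gamma$ to $F'$ and gain at least $r$ atoms. Doing this $n$ times, starting from $F$, gives
$$n\,\pi_{\Gamma/J}(n)\le\pi_\Gamma(2n).$$
For $N\ge2$ and $n=\lfloor N/2\rfloor$, it follows that $\pi_{\Gamma/J}(n)/n^k\le3^{k+1}\pi_\Gamma(N)/N^{k+1}$. ∎

Reflection can be arranged by closing off. Given a family $(b_\alpha)_{\alpha\in X}$ and a finite $F\subseteq X$, there are only finitely many sets of atoms of $\langle b_\alpha:\alpha\in F\rangle$. So there is a finite $w(F)\subseteq X$ such that every $b_\gamma$, $\gamma\in X$, splits the same atoms as some $b_\beta$ with $\beta\in w(F)$. Call $w$ a *witness function*. If $Y\subseteq X$ is closed under $w$, then $\{b_\alpha:\alpha\in Y\}$ reflects $b_\gamma$ for every $\gamma\in X$.

## 3. The upper bound in Theorem A

Let $(a_\alpha)_{\alpha<\lambda}$ be a sequence in $P=\prod_{\zeta<\kappa} B_\zeta$. Since $\omega^\kappa<\lambda$ and $\lambda$ is regular, we may pass to a subsequence and assume that $\{a_\alpha(\zeta):\alpha<\lambda\}$ is $d$-thin for every $\zeta$. For $X\subseteq\lambda$ and $\gamma<\lambda$, put
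$$A_\zeta(X)=\langle a_\alpha(\zeta):\alpha\in X\rangle,\qquad P(X)=\prod_{\zeta<\kappa}A_\zeta(X),\qquad P_{<\gamma}=\bigcup_{\beta<\gamma}P(\beta).$$
Then $|P(\beta)|<\lambda$ for $\beta<\lambda$. If $\operatorname{cf}\gamma>\kappa$, then $P(\gamma)=P_{<\gamma}$.

The next lemma applies Lemma 1 at ordinals of successively smaller cofinality. The sets used need not be closed under $\kappa$-sequences, and this is why no further exponentiation enters the bound.

**Lemma 2.** *For every club $C\subseteq\lambda$ there are $\gamma_0<\dots<\gamma_d$ in $C$ and $t_i\in P_{<\gamma_i}$ such that*
$$\prod_{i\le d}(a_{\gamma_i}\triangle t_i)=0.$$

*Proof.* We prove the following by induction on $k\le d$. The lemma is the case $k=d$, with $X=\lambda$ and identity maps.

> $(*_k)$ Let $X\subseteq\delta\le\lambda$, where $\operatorname{cf}\delta\ge\kappa^{+(k+1)}$ and $X\cap C$ contains a club of $\delta$. For each $\zeta$, let $h_\zeta$ be a homomorphism on $A_\zeta(X)$ such that $\{h_\zeta(a_\alpha(\zeta)):\alpha\in X\}$ is $k$-thin. Let $h$ be the product homomorphism on $P(X)$. Then there are $\gamma_0<\dots<\gamma_k$ in $X\cap C$ and $t_i\in P(X)\cap P_{<\gamma_i}$ with $h\big(\prod_{i\le k}(a_{\gamma_i}\triangle t_i)\big)=0$.

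Suppose $k=0$. Each $h_\zeta$ has finite range by Lemma 1(a). Since $\operatorname{cf}\delta>\kappa$, some $\beta<\delta$ satisfies $h[P(X\cap\beta)]=h[P(X)]$. Choose $\gamma_0\in X\cap C$ above $\beta$, and choose $t_0\in P(X\cap\beta)$ with $h(t_0)=h(a_{\gamma_0})$.

Suppose $k\ge1$. Put $\nu=\kappa^{+k}$ and fix a club $D$ of $\delta$ contained in $X\cap C$. Let $w_\zeta$ be a witness function for $(h_\zeta(a_\alpha(\zeta)))_{\alpha\in X}$. Build a continuous increasing chain $(Y_i)_{i<\nu}$ of subsets of $X$ such that:

* $|Y_i|\le\nu$, and $Y_i$ is closed under every $w_\zeta$;
* $Y_{i+1}$ contains an element of $D$ above $\sup Y_i$;
* if $\sup Y_i\in D$, then $\sup Y_i\in Y_{i+1}$.

This is possible because $\kappa<\nu<\operatorname{cf}\delta$. Put $Y=\bigcup_{i<\nu}Y_i$ and $\gamma=\sup Y$. Then $Y\subseteq\gamma$, $\gamma\in D$ and $\operatorname{cf}\gamma=\nu$. The ordinals $\sup Y_i$, for limit $i<\nu$, form a club of $\gamma$ contained in $Y\cap C$.

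Let
$$A'_\zeta=h_\zeta[A_\zeta(Y)],\qquad J_\zeta=J\big(A'_\zeta,\,h_\zeta(a_\gamma(\zeta))\big).$$
By Lemma 1(b), $(*_{k-1})$ applies to $Y$, $\gamma$ and the composite maps $A_\zeta(Y)\to A'_\zeta/J_\zeta$. It gives $\gamma_i$ and $t_i$ for $i<k$ such that the element
$$u=\prod_{i<k}(a_{\gamma_i}\triangle t_i)\in P(Y)$$
satisfies $h_\zeta(u(\zeta))\in J_\zeta$ for every $\zeta$.

By the definition of $J_\zeta$, there is $t_k\in P(Y)$ with $h(t_k)=h(ua_\gamma)$. Hence $h(u\cdot(a_\gamma\triangle t_k))=0$. Since $\operatorname{cf}\gamma>\kappa$, we have $t_k\in P_{<\gamma}$. Take $\gamma_k=\gamma$. ∎

It remains to eliminate the parameters $t_i$. Define sets $I_k\subseteq P$ recursively. Put $I_0=\{0\}$ and
$$S_k(u,t)=\{\gamma<\lambda:u\cdot(a_\gamma\triangle t)\in I_k\}.$$
Let $u\in I_{k+1}$ if and only if $S_k(u,t)$ is unbounded in $\lambda$ for some $t\in P$.

**Lemma 3.** $1\in I_{d+1}$.

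*Proof.* Since $|P(\beta)|<\lambda$ for all $\beta<\lambda$, there is a club $C$ of limit ordinals $\gamma$ with the following property: if $k\le d$, $u,t\in P_{<\gamma}$ and $S_k(u,t)$ is bounded, then $S_k(u,t)\subseteq\gamma$.

Apply Lemma 2 to $C$, and put $u_i=\prod_{j<i}(a_{\gamma_j}\triangle t_j)$. Then $u_i\in P_{<\gamma_i}$ for $i\le d$, and $u_{d+1}=0\in I_0$.

If $u_{i+1}\in I_{d-i}$, then $\gamma_i\in S_{d-i}(u_i,t_i)$. This set is therefore unbounded, and $u_i\in I_{d-i+1}$. Downward induction gives $1=u_0\in I_{d+1}$. ∎

**Lemma 4.** *If $u\in I_k$ and $\beta<\lambda$, there is an increasing tuple $\bar\alpha$ above $\beta$ with $u\cdot\tau_k(a_{\bar\alpha})=0$.*

*Proof.* The case $k=0$ is immediate. Let $u\in I_{k+1}$, and choose $t$ with $S_k(u,t)$ unbounded. Using the induction hypothesis twice, choose $\beta<\gamma<\bar\alpha<\gamma'<\bar\alpha'$ with $\gamma,\gamma'\in S_k(u,t)$ and
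$$u\,(a_\gamma\triangle t)\,\tau_k(a_{\bar\alpha})=0=u\,(a_{\gamma'}\triangle t)\,\tau_k(a_{\bar\alpha'}).$$
Since $a_\gamma(-a_{\gamma'})\le(a_\gamma\triangle t)+(a_{\gamma'}\triangle t)$, we get $u\cdot\tau_{k+1}(a_\gamma,a_{\bar\alpha},a_{\gamma'},a_{\bar\alpha'})=0$. ∎

Lemmas 3 and 4 show that $\tau_{d+1}$ vanishes somewhere. By Hausdorff's formula, $\mu=\max(2^\kappa,\kappa^{+d})$ satisfies $\mu^\kappa=\mu$. Taking $\lambda=\mu^+$ gives $\operatorname{Ind}(P)\le\mu$.

## 4. Sharpness of Theorem A

For each $d\ge0$ there is a colouring $c_d:[\kappa^{+d}]^{<\omega}\to\kappa$ such that an $n$-element set has at most $(n+1)^d$ subsets of any one colour. To see this, let $c_0$ be injective. Given $c_d$, fix injections $e_\beta:\beta\to\kappa^{+d}$ for $\beta<\kappa^{+(d+1)}$. Put $c_{d+1}(\emptyset)=0$ and
$$c_{d+1}(x)=c_d\big(e_\beta[x\setminus\{\beta\}]\big),\qquad\text{where }\beta=\max x.$$
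Counting by maxima gives at most $1+n(n+1)^d\le(n+1)^{d+1}$ subsets of each colour.

Fix $d$. For each finite $s\subseteq\kappa$ containing $c_d(\emptyset)$, let
$$K_s=\{x\in[\kappa^{+d}]^{<\omega}: c_d(y)\in s\text{ for all }y\subseteq x\}.$$
Let $B_s\subseteq\mathcal P(K_s)$ be generated by the sets $a_\alpha(s)=\{x\in K_s:\alpha\in x\}$ for $\alpha<\kappa^{+d}$.

For finite $F$, the atoms of $\langle a_\alpha(s):\alpha\in F\rangle$ correspond to the traces $x\cap F$ with $x\in K_s$. Every trace has its colour in $s$, so there are at most $|s|(|F|+1)^d$ atoms. Thus the generators have growth $O(n^d)$.

Given disjoint finite $x,y\subseteq\kappa^{+d}$, choose $s$ with $x\in K_s$. The point $x$ belongs to $a_\alpha(s)$ for every $\alpha\in x$ and for no $\alpha\in y$. So $(a_\alpha)_{\alpha<\kappa^{+d}}$ is independent in $\prod_sB_s$. This product has $\kappa$ factors, so it also has an independent set of size $2^\kappa$. Theorem A is proved. ∎

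The same construction on the sets $[\lambda]^{\le d}$, $d<\omega$, gives an independent set of any prescribed size $\lambda$ in a countable product. So a uniform bound on $d$ is necessary.

## 5. Proof of Theorem B

Let $B_\zeta$ be generated by subalgebras $B_{\zeta,j}\in\mathcal G_1$ for $j<d$. We use $i$ for pairs $(\zeta,j)$. Given a sequence $(a_\alpha)_{\alpha<\lambda}$ in the product, write
$$a_\alpha(\zeta)=\sigma_{\alpha,\zeta}(\bar b_{\alpha,\zeta,0},\dots,\bar b_{\alpha,\zeta,d-1}),$$
where $\sigma_{\alpha,\zeta}$ is a Boolean term and $\bar b_{\alpha,i}$ is a finite tuple from $B_i$. Since $2^\kappa<\lambda$, we may pass to a subsequence and assume that:

* the terms and the lengths of the tuples do not depend on $\alpha$;
* for each $i$, the set of all entries of the tuples $\bar b_{\alpha,i}$, $\alpha<\lambda$, is $1$-thin.

Let $A_{i,\delta}$ be generated by the entries of the tuples $\bar b_{\alpha,i}$ with $\alpha<\delta$. Let $J_{i,\delta}$ be the intersection of the ideals $J(A_{i,\delta},b)$ over the finitely many entries $b$ of $\bar b_{\delta,i}$. Closing under witness functions and applying Lemma 1, we obtain:
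$$\text{for club many }\delta<\lambda,\text{ all the algebras }A_{i,\delta}/J_{i,\delta}\text{ are finite.}\tag{2}$$

We use pressing down in the following form.

> **(PD)** Let $S\subseteq\{\delta<\lambda:\operatorname{cf}\delta>\kappa\}$ be stationary. Suppose that a finite tuple from $A_{i,\delta}$ is chosen for each $\delta\in S$ and each $i$. Then the whole system of tuples is constant on a stationary subset of $S$.

Indeed, the system chosen at $\delta$ already lies in the algebras $A_{i,\beta}$ for some $\beta<\delta$. Fodor's lemma fixes $\beta$, and then there are fewer than $\lambda$ possible systems.

Note that $\lambda>2^\kappa\ge\kappa^+$. By (2) and (PD), there are a stationary set $S_0$ of ordinals of cofinality greater than $\kappa$ and finite subalgebras $Q_i$ such that, for all $\delta\in S_0$ and all $i$, the algebra $Q_i$ is contained in $A_{i,\delta}$ and maps onto $A_{i,\delta}/J_{i,\delta}$.

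For tuples of equal length, write $[\bar b\ne\bar c]=\sum_r(b_r\triangle c_r)$.

**Lemma 5.** *For every stationary $S\subseteq S_0$ and every $\alpha<\lambda$, there are a stationary $S'\subseteq S\setminus(\alpha+1)$ and tuples $\bar c_i$ from $Q_i$ such that*
$$[\bar b_{\delta,i}\ne\bar b_{\delta',i}]\cdot[\bar b_{\alpha,i}\ne\bar c_i]=0\qquad\text{for all }i\text{ and all }\delta,\delta'\in S'.$$

*Proof.* For $\delta\in S$ above $\alpha$, choose $\bar c_{i,\delta}$ from $Q_i$ congruent to $\bar b_{\alpha,i}$ modulo $J_{i,\delta}$. Then $u_{i,\delta}=[\bar b_{\alpha,i}\ne\bar c_{i,\delta}]$ lies in $J_{i,\delta}$. So the entrywise product $u_{i,\delta}\cdot\bar b_{\delta,i}$ is a tuple from $A_{i,\delta}$. Use (PD) to make both $\bar c_{i,\delta}$ and $u_{i,\delta}\cdot\bar b_{\delta,i}$ independent of $\delta$. ∎

For an ultrafilter $p$ of $B_\zeta$ and a tuple $\bar\alpha$ of ordinals, let
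$$V(p,\bar\alpha)=\{j<d:[\bar b_{\delta,\zeta,j}\ne\bar b_{\delta',\zeta,j}]\in p\text{ for some entries }\delta,\delta'\text{ of }\bar\alpha\}.$$

**Lemma 6.** *For every $k$ and every stationary $S\subseteq S_0$, there is an increasing tuple $\bar\alpha$ from $S$ with the following property: for every $\zeta$ and every ultrafilter $p$ of $B_\zeta$ containing $\tau_k(a_{\bar\alpha})(\zeta)$, we have $|V(p,\bar\alpha)|\ge k$.*

*Proof.* The case $k=0$ is trivial. Assume the lemma for $k$. For each $\alpha\in S$, Lemma 5 gives a stationary set $S_\alpha'$ and a system $(\bar c_i)_i$. There are at most $2^\kappa$ systems, so one of them occurs for unboundedly many $\alpha$.

Choose such an $\alpha$, and a tuple $\bar\beta$ from $S'_\alpha$ given by the induction hypothesis. Choose another such $\alpha'$ above $\alpha$ and $\bar\beta$, and likewise a tuple $\bar\beta'$ from $S'_{\alpha'}$. Put $\bar\alpha=(\alpha,\bar\beta,\alpha',\bar\beta')$.

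Suppose that $p$ contains $\tau_{k+1}(a_{\bar\alpha})(\zeta)$, but $V=V(p,\bar\alpha)$ has at most $k$ elements. Both $V(p,\bar\beta)$ and $V(p,\bar\beta')$ are subsets of $V$ with at least $k$ elements, so both equal $V$.

Regard $p$ as a two-valued homomorphism. For $j\in V$, Lemma 5 gives
$$p(\bar b_{\alpha,\zeta,j})=p(\bar c_{\zeta,j})=p(\bar b_{\alpha',\zeta,j}).$$
For $j\notin V$, the first and last of these tuples are equal by the definition of $V$. Hence $p(a_\alpha(\zeta))=p(a_{\alpha'}(\zeta))$. This is impossible, because $p$ contains $a_\alpha(\zeta)\cdot(-a_{\alpha'}(\zeta))$. ∎

Take $k=d+1$. Since $|V(p,\bar\alpha)|\le d$, no coordinate of $\tau_{d+1}(a_{\bar\alpha})$ belongs to an ultrafilter. Thus $\tau_{d+1}(a_{\bar\alpha})=0$. The case $\lambda=(2^\kappa)^+$ gives the value of $\operatorname{Ind}$, and Theorem B is proved. ∎

## 6. Proof of Theorem C(1)

Let $\mathcal I$ be the ideal of subsets of $\omega$ of density zero. Every infinite set has an infinite subset in $\mathcal I$. Any countably many members of $\mathcal I$ are almost contained in a single member, where "almost" means modulo finite sets. Using CH, write $\mathcal I=\{Y_i:i<\omega_1\}$.

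A **row** of length $\delta$ is a sequence $(R(\alpha))_{\alpha<\delta}$ of infinite, pairwise almost disjoint members of $\mathcal I$ such that
$$\text{each }Y\in\mathcal I\text{ has infinite intersection with only countably many }R(\alpha).\tag{3}$$
For rows of length at least $\beta$, put
$$Z_\beta(R,R')=\bigcup_{\alpha<\beta}\big(R(\alpha)\triangle R'(\alpha)\big).$$
These sets satisfy the triangle inequality $Z_\beta(R,R'')\subseteq Z_\beta(R,R')\cup Z_\beta(R',R'')$.

We shall construct rows $R_\gamma$ of length $\gamma$ for all $\gamma<\omega_2$. Once $R_\beta$ is defined for all $\beta<\delta$, call a row $R$ of length $\delta$ **coherent** if
$$Z_\beta(R,R_\beta)\in\mathcal I\quad\text{and}\quad R(\beta)\cap Z_\beta(R,R_\beta)=\emptyset\qquad\text{for all }\beta<\delta.$$
Every $R_\gamma$ will be coherent.

**Lemma 7.** *For every row $R$ and every $Y\in\mathcal I$, there is an infinite $X\in\mathcal I$ disjoint from $Y$ and almost disjoint from every term of $R$.*

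*Proof.* If $R$ is countable, take $W\in\mathcal I$ almost containing all its terms, and choose $X$ inside $\omega\setminus(W\cup Y)$.

Otherwise, by (3), there are infinitely many terms almost disjoint from $Y$. Take $W\in\mathcal I$ almost containing infinitely many of them. List the terms having infinite intersection with $W$ as $D_0,D_1,\dots$. Each set $W\setminus(Y\cup D_0\cup\dots\cup D_k)$ is infinite. Choose distinct points $x_k$ from these sets, and let $X=\{x_k:k<\omega\}$. ∎

**Lemma 8.** *Suppose that coherent rows $R_\beta$ are given for $\beta\le\gamma$. Let $R$ be a coherent row of length $\delta\le\gamma$ with $Z_\delta(R,R_\delta)\in\mathcal I$, and let $Y\in\mathcal I$. Then $R$ extends to a coherent row $R'$ of length $\gamma+1$ whose new terms are disjoint from $Y$.*

*Proof.* The set $Z=Y\cup Z_\delta(R,R_\gamma)$ belongs to $\mathcal I$ by the triangle inequality. By (3), the set
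$$E=\{\alpha\in[\delta,\gamma):R_\gamma(\alpha)\setminus Z\text{ is finite}\}\cup\{\gamma\}$$
is countable. By Lemma 7, there is an infinite $X\in\mathcal I$ that is disjoint from $Z$, almost disjoint from every term of $R_\gamma$, and almost disjoint from $Z_\alpha(R_\gamma,R_\alpha)$ for every $\alpha\in E$.

Choose pairwise disjoint infinite sets $X_\alpha\subseteq X\setminus Z_\alpha(R_\gamma,R_\alpha)$ for $\alpha\in E$, and put $X_\alpha=\emptyset$ for $\alpha\notin E$. With the convention $R_\gamma(\gamma)=\emptyset$, define
$$R'(\xi)=X_\xi\cup\Big(R_\gamma(\xi)\setminus\big(Z\cup\textstyle\bigcup_{\alpha<\xi}X_\alpha\big)\Big)\qquad(\delta\le\xi\le\gamma).$$

Modulo finite sets, $R'(\xi)$ equals $X_\xi$ if $\xi\in E$, and $R_\gamma(\xi)\setminus Z$ otherwise. So the new terms are infinite, pairwise almost disjoint members of $\mathcal I$, and (3) is preserved. They are disjoint from $Z$. They are almost disjoint from the old terms, because $R(\alpha)\subseteq R_\gamma(\alpha)\cup Z$ for $\alpha<\delta$.

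For coherence, let $\delta\le\beta\le\gamma$. Then
$$Z_\beta(R',R_\beta)\subseteq Z\cup\bigcup_{\alpha<\beta}X_\alpha\cup Z_\beta(R_\gamma,R_\beta).$$
The right side belongs to $\mathcal I$. Its first two parts miss $R'(\beta)$ by construction. Its last part misses both $X_\beta$ and $R_\gamma(\beta)$, hence also $R'(\beta)$. ∎

**Construction of the rows.** Fix a $\square_{\omega_1}$-sequence. Thus for limit $\gamma<\omega_2$ we have a club $C_\gamma\subseteq\gamma$ of order type at most $\omega_1$, and $C_\delta=C_\gamma\cap\delta$ whenever $\delta$ belongs to the set $\operatorname{acc}C_\gamma$ of limit points of $C_\gamma$ below $\gamma$. Put $C_0=\emptyset$. We maintain the following condition.

> $(\dagger)$ If $\delta\in\operatorname{acc}C_\gamma$, then $R_\gamma$ extends $R_\delta$, and $R_\gamma(\xi)\cap Y_i$ is finite whenever $\delta\le\xi<\gamma$ and $i<\operatorname{otp}C_\delta$.

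Let $R_0$ be empty, and obtain $R_{\gamma+1}$ from $R_\gamma$ by Lemma 8. Now let $\gamma$ be a limit ordinal.

*Case 1: $\operatorname{acc}C_\gamma$ is bounded in $\gamma$.* Then $\operatorname{cf}\gamma=\omega$. Let $\delta$ be the maximum of $\operatorname{acc}C_\gamma$, or $0$ if that set is empty. Choose $Y\in\mathcal I$ almost containing each of the countably many $Y_i$ with $i<\operatorname{otp}C_\delta$.

Apply Lemma 8 repeatedly, with this $Y$, to extend $R_\delta$ along a cofinal $\omega$-sequence in $\gamma$. The lemma remains applicable because any two coherent rows $R,R'$ of length $\beta+1$ satisfy $Z_{\beta+1}(R,R')\in\mathcal I$. The union $R_\gamma$ is a coherent row. Condition $(\dagger)$ follows from the choice of $Y$ and from $(\dagger)$ at $\delta$.

*Case 2: $\operatorname{acc}C_\gamma$ is unbounded in $\gamma$.* Put $R_\gamma=\bigcup_{\delta\in\operatorname{acc}C_\gamma}R_\delta$. Only (3) needs checking, and it is clear if $\operatorname{cf}\gamma=\omega$. Otherwise $\operatorname{otp}C_\gamma=\omega_1$. Given $i<\omega_1$, choose $\delta\in\operatorname{acc}C_\gamma$ with $\operatorname{otp}C_\delta>i$. By $(\dagger)$, every term of $R_\gamma$ having infinite intersection with $Y_i$ is a term of $R_\delta$. So there are only countably many such terms.

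**The family.** For $n<\omega$, write $\alpha<_n\beta$ if $\alpha<\beta$ and $n\in R_\beta(\alpha)$. By coherence, if $\beta<_n\gamma$ and $\alpha<\beta$, then $\alpha<_n\beta$ is equivalent to $\alpha<_n\gamma$. So $<_n$ is a tree order on $\omega_2$.

Any two of the cones $a_\alpha(n)=\{\beta:\alpha\le_n\beta\}$ are comparable or disjoint. An algebra generated by such a family embeds in an interval algebra [He]. We may therefore regard the $a_\alpha$ as elements of a countable product $P$ of interval algebras.

Let $\alpha<\beta$, and let $H\subseteq\omega_2\setminus\{\alpha,\beta\}$ be finite. By almost disjointness, there is
$$n\in R_\beta(\alpha)\setminus\bigcup_{\xi\in H\cap\beta}R_\beta(\xi).$$
The point $\beta$ lies in $a_\alpha(n)\cap a_\beta(n)$ and in no $a_\xi(n)$ with $\xi\in H$. It follows that every product of literals in distinct $a_\xi$ with at most two positive literals is nonzero.

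A product of five literals has at most two positive literals or at most two negative literals. Hence any five of the elements $(a_\alpha,-a_\alpha)\in P\times P$ are independent. ∎

## 7. Proof of Theorem C(2)

We use the following result of Galvin, Jech and Magidor [GJM], also due to Laver. After the countably closed Lévy collapse of a measurable cardinal to $\omega_2$, CH holds and there are:

* a normal ideal $\mathcal N$ on $\omega_2$ that contains $\{\delta:\operatorname{cf}\delta\ne\omega_1\}$;
* a family $\mathcal D$ of $\mathcal N$-positive sets such that every positive set contains a member of $\mathcal D$, and every decreasing $\omega$-sequence from $\mathcal D$ has positive intersection.

Let $(a_\alpha)_{\alpha<\omega_2}$ be a sequence in $\prod_{n<\omega}B_n$, where $B_n\in\mathcal G_1$. As before, assume that each coordinate family is $1$-thin, and put
$$A_{n,\delta}=\langle a_\alpha(n):\alpha<\delta\rangle,\qquad J_{n,\delta}=J(A_{n,\delta},a_\delta(n)).$$
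Let $S$ be the set of $\delta$ of cofinality $\omega_1$ for which every $A_{n,\delta}/J_{n,\delta}$ is finite. By (2), its complement lies in $\mathcal N$. By normality and CH, (PD) holds with "positive" in place of "stationary".

For $\delta\in S$, call an ultrafilter of $A_{n,\delta}$ *special* if it is disjoint from $J_{n,\delta}$. There are finitely many special ultrafilters, and an element of $A_{n,\delta}$ lying in none of them belongs to $J_{n,\delta}$. Choose ultrafilters $p_{\delta,n,k}$ of $B_n$, for $k<\omega$, so that each special ultrafilter is extended by one of them.

A positive set $T\subseteq S$ *decides $v$ at $(n,k)$* if the truth value of "$v\in p_{\delta,n,k}$" is constant for $\delta\in T$, modulo $\mathcal N$.

Take a continuous increasing chain $(M_\alpha)_{\alpha<\omega_2}$ of elementary submodels of a large $H(\theta)$, each of size $\aleph_1$. Require that $M_0$ contain all the objects above, that $\omega_1\subseteq M_0$, and that ${}^\omega M_\alpha\subseteq M_{\alpha+1}$. For stationarily many $\alpha\in S$ we have $M_\alpha\cap\omega_2=\alpha$. Fix such an $\alpha$. Then $M=M_\alpha$ is countably closed, and $M\cap A_{n,\omega_2}=A_{n,\alpha}$.

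**Claim.** *For each $(n,k)$, every positive $T\subseteq S$ in $M$ has a positive subset in $M$ that decides $a_\alpha(n)$ at $(n,k)$.*

*Proof.* If some positive subset of $T$ decides all elements of $A_{n,\omega_2}$ at $(n,k)$, then elementarity gives such a subset in $M$.

Suppose there is none. By elementarity, for every positive $T'\subseteq T$ in $M$ there is $v\in A_{n,\alpha}$ such that both
$$\{\delta\in T':v\in p_{\delta,n,k}\}\quad\text{and}\quad\{\delta\in T':-v\in p_{\delta,n,k}\}$$
are positive. Apply this once for each special ultrafilter $q$ of $A_{n,\alpha}$, each time keeping the part corresponding to whichever of $v,-v$ is not in $q$. Let $u$ be the product of the elements selected. Then $u\in J_{n,\alpha}$, and we have a positive $T'\in M$ with $u\in p_{\delta,n,k}$ for all $\delta\in T'$.

Now $u\cdot a_\alpha(n)\in A_{n,\alpha}\subseteq M$. So some positive subset of $T'$ in $M$ decides this element at $(n,k)$, and that subset also decides $a_\alpha(n)$. ∎

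Apply the claim to all pairs $(n,k)$ in turn, passing to a member of $\mathcal D\cap M$ at each step. The intersection is a positive set $T_\alpha\in M_\alpha$ that decides $a_\alpha(n)$ at $(n,k)$ for all $n$ and $k$.

By Fodor's lemma, $T_\alpha$ is the same set $T$ for stationarily many $\alpha$. By CH, two of these ordinals, $\alpha_0<\alpha_1$, receive the same decisions at every $(n,k)$. Put $u=a_{\alpha_0}\triangle a_{\alpha_1}$. For $\mathcal N$-almost all $\delta\in T$ we then have $u(n)\in J_{n,\delta}$ for every $n$, so $ua_\delta\in\prod_nA_{n,\delta}$.

By (PD), there are $\alpha_2<\alpha_3$ above $\alpha_1$ with $ua_{\alpha_2}=ua_{\alpha_3}$. That is,
$$(a_{\alpha_0}\triangle a_{\alpha_1})(a_{\alpha_2}\triangle a_{\alpha_3})=0.\qquad∎$$
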